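\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hy}{\mathbb H}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\mathsf U}
\newcommand{\V}{\mathsf V}
\newcommand{\W}{\mathcal W}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Int}{int}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Large data and Kasner exponents for the Ernst equation]{Large data and Kasner exponents\\ for the hyperbolic Ernst equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two colliding plane gravitational waves give rise to a Goursat problem for the hyperbolic Ernst equation in a triangle. We prove that this problem has a unique global solution for all locally absolutely continuous data, of any size and polarization. We then determine from the data how the solution behaves at the third side of the triangle, where the waves focus. At every point of that side where two Abel integrals of the data converge, the Ernst potential follows a geodesic of the hyperbolic plane. The speed $v$ of the geodesic, which fixes the Kasner exponents, is twice the largest order of vanishing in a linear Riemann--Hilbert problem. Moreover, $|\cos(\pi v/2)|$ is the modulus of an entry of an $SU(2)$ matrix found by solving two linear ordinary differential equations. For generic data this entry determines $v$, up to the replacement of $v$ by $2-v$ at isolated spikes, and the curvature blows up along the whole open side.
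\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When two plane gravitational waves meet, each focuses the other. The exact solutions of Khan and Penrose \cite{KP} and Szekeres \cite{S} showed that the interaction can end in a curvature singularity after a finite time. For general waves, the vacuum equations in the interaction region reduce to the hyperbolic Ernst equation
\begin{equation}\label{ernst}
(\re\E)\Big(\E_{xy}-\frac{\E_x+\E_y}{2(1-x-y)}\Big)=\E_x\E_y
\end{equation}
in the triangle $D=\{x\ge0,\ y\ge0,\ x+y<1\}$, see \cite{G}. The incoming waves supply the Goursat data
\begin{equation}\label{goursat}
\E(x,0)=\E_0(x),\qquad \E(0,y)=\E_1(y),
\end{equation}
and the focusing takes place on the diagonal $x+y=1$. For collinearly polarized waves $\E$ is real and $\log\E$ solves a linear equation.

Lenells and Mauersberger \cite{LM} expressed the solution of \eqref{ernst}--\eqref{goursat} through a Riemann--Hilbert (RH) problem, allowing $\E_0'$ and $\E_1'$ to be unbounded at the origin. For noncollinear waves, their existence theorem assumes either that the RH problem is solvable or that the data are small. The smallness condition depends on the distance to the diagonal, and their description of the boundary behavior concerns the two sides that carry the data.

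In this paper we remove the smallness condition and treat the third side. Our standing assumption is that
\begin{equation}\label{data}
\begin{cases}
\E_0,\E_1\text{ are locally absolutely continuous on }[0,1),\\
\re\E_0>0,\quad \re\E_1>0,\quad \E_0(0)=\E_1(0)=1.
\end{cases}
\end{equation}
There are four results.
\begin{itemize}
\item Theorem \ref{th1} gives existence and uniqueness in all of $D$, with a sharp bound. In particular, the RH problem of \cite{LM} is always solvable.
\item Theorem \ref{th2} is the main result. It determines the asymptotic velocity $v(\kappa)$ of $\E$ at a point $(\kappa,1-\kappa)$ from a linear problem that involves only the data. It also gives the identity
\begin{equation}\label{introformula}
\Big|\cos\frac{\pi v(\kappa)}2\Big|=|T_{11}(\kappa)|,
\end{equation}
where $T(\kappa)\in SU(2)$ is found by integrating one linear ODE along each of the two initial sides.
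\item Theorem \ref{th3} gives the leading term of the Kretschmann scalar at each point of the open diagonal. It blows up whenever $T_{11}(\kappa)\ne0$.
\item Theorem \ref{th4} shows that for generic data $T_{11}$ has no zeros, and identifies the solution of \eqref{introformula} that occurs.
\end{itemize}

Large-data existence is known for smoother data. Hauser and Ernst obtained it for $C^1$ data, see \cite{HE1} and \cite[Theorem 1]{HE2}, and Moncrief \cite{Mo} proved it for Gowdy spacetimes, which obey the same equation. Our proof of Theorem \ref{th1} adapts a mechanism familiar from the $L^1$ theory of wave maps in $1+1$ dimensions \cite{KT,BJ}: each null derivative is transported along the other null direction by rotations. It does not use integrability, and thus answers a question raised in \cite{LM}.

At the diagonal, explicit results have been available for collinear waves. Yurtsever \cite{Y1} expressed their Kasner exponents through the data; see \cite{G2,LS} for the instability of horizons and generic blow-up in this case. In \cite{Y2} he argued that arbitrarily polarized collisions are also asymptotically Kasner. For smooth $T^3$-Gowdy spacetimes, Ringstr\"om \cite{R1,R2} proved that the asymptotic velocity exists at every point, that the curvature blows up where it differs from $1$, and that generically it is less than $1$ except at finitely many spikes. Solutions with spikes were constructed in \cite{RW}. The qualitative picture in Theorems \ref{th3} and \ref{th4} is therefore Ringstr\"om's. His results do not compute the velocity from the data. Li \cite{Li} obtained an approximate relation for a class of data posed close to the singularity. Integrable methods have been applied to the Goursat problem in \cite{HE1,FST,AG,LM}, and Wiener--Hopf factorization is a well-established way of solving the reduced Einstein equations \cite{CC}. To our knowledge, no exact determination of the velocity from general noncollinear data has been given before. Theorem \ref{th2} also covers rough data, and for data in the class of \cite{LM} it gives convergence at a power rate at every point, including spikes and integer velocities.

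The proof of Theorem \ref{th2} uses the fact that the Lax pair of \eqref{ernst} is unitary on the cut $[x,1-y]$ of the spectral plane. As $(x,y)$ approaches the diagonal, the cut shrinks to a point. We factorize the resulting discontinuous jump matrix, in the spirit of the classical theory \cite{CG}, and compare the factors with the true eigenfunction by the maximum principle. We make no assertion about the two corners $(1,0)$ and $(0,1)$.

\subsection{Organization of the paper}
Section \ref{notationsec} introduces the spectral data, and Section \ref{mainsec} states the theorems. Section \ref{laxsec} treats the Lax pair and the factorization. The theorems are proved in Section \ref{proofsec}, and Section \ref{examplesec} contains examples.

\section{Notation}\label{notationsec}

We put $\rho=1-x-y$ and $\tau=-\log\rho$. The half-plane $\Hy=\{\re\E>0\}$ carries the hyperbolic metric $|d\E|/\re\E$, with distance $d$. Vectors are rows, and $\det(a,b)$ is the determinant of the matrix with rows $a,b$. We write $\|\cdot\|$ for the operator norm, $\sigma_j$ for the Pauli matrices, and $\hat\C$ for the Riemann sphere.

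\subsection{The data}
In terms of $p=\E_x/\re\E$ and $q=\E_y/\re\E$, equation \eqref{ernst} reads
\begin{equation}\label{pq}
p_y=ip\im q+\frac{p+q}{2\rho},\qquad q_x=iq\im p+\frac{p+q}{2\rho}.
\end{equation}
Data satisfying \eqref{data} correspond bijectively to pairs of functions
\[
p_0=\E_0'/\re\E_0,\qquad q_1=\E_1'/\re\E_1
\]
in $L^1_{\rm loc}([0,1))$. We call the data \emph{regular} if, for some $n\ge2$ and $\alpha\in[0,1)$,
\begin{equation}\label{regular}
p_0,q_1\in C^{n-1}((0,1)),\qquad x^\alpha p_0,\ y^\alpha q_1\in C([0,1)).
\end{equation}
These are the data considered in \cite{LM}.

\subsection{The Lax matrices}
For $k\in\hat\C\setminus[x,1-y]$, let
\[
\lambda(x,y,k)=\sqrt{\frac{k-1+y}{k-x}},\qquad \re\lambda>0,
\]
and
\[
\U=\frac12\begin{pmatrix}-i\im p&\lambda\bar p\\ \lambda p&i\im p\end{pmatrix},\qquad
\V=\frac12\begin{pmatrix}-i\im q&\lambda^{-1}\bar q\\ \lambda^{-1}q&i\im q\end{pmatrix}.
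\]
This is the traceless part of the Lax pair in \cite{LM}. For $k\in\hat\C\setminus[0,1]$, the data determine $SL(2,\C)$-valued functions $\Phi_0(x,k)$ and $\Phi_1(y,k)$ by
\begin{equation}\label{odes}
\Phi_{0x}=\U(x,0,k)\Phi_0,\quad \Phi_{1y}=\V(0,y,k)\Phi_1,\quad \Phi_0(0,k)=\Phi_1(0,k)=I.
\end{equation}

\subsection{Spectral data at a point of the diagonal}
Fix $\kappa\in(0,1)$ and write $w=k-\kappa$. The causal past of $(\kappa,1-\kappa)$ is
\[
D^\kappa=\{(x,y)\in D\,|\,x\le\kappa,\ y\le1-\kappa\}.
\]
Define
\[
A(k)=\Phi_0(\kappa,k),\qquad B(k)=\Phi_1(1-\kappa,k),\qquad G=AB^{-1},
\]
and
\[
L(\kappa)=\int_0^\kappa\sqrt{\frac{1-\kappa}{\kappa-x}}\,|p_0|\,dx+\int_0^{1-\kappa}\sqrt{\frac{\kappa}{1-\kappa-y}}\,|q_1|\,dy.
\]
If $L(\kappa)<\infty$, we can also solve \eqref{odes} at $k=\kappa+i0$, that is, with
\[
\lambda(x,0,k)=i\sqrt{\frac{1-\kappa}{\kappa-x}},\qquad \lambda(0,y,k)^{-1}=-i\sqrt{\frac\kappa{1-\kappa-y}}.
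\]
The coefficients are then integrable and skew-Hermitian, and we set
\[
T(\kappa)=\Phi_0(\kappa,\kappa+i0)\,\Phi_1(1-\kappa,\kappa+i0)^{-1}\in SU(2).
\]
Extend $p_0,q_1$ by zero to negative arguments, and let
\[
\ell(h)=\int_0^h\big(|p_0(\kappa-s)|+|q_1(1-\kappa-s)|\big)\frac{ds}{\sqrt s}.
\]
We call $\kappa$ a \emph{H\"older point} if $\ell(h)=O(h^\gamma)$ as $h\downarrow0$ for some $\gamma\in(0,1)$.

\begin{definition}
A \emph{section} is a pair $\phi=(\phi_0,\phi_1)$ of row vectors such that
\begin{equation}\label{RH}
\begin{cases}
\phi_0\text{ is analytic in }\hat\C\setminus[\kappa,1],\\
\phi_1\text{ is analytic in }\hat\C\setminus[0,\kappa],\\
\phi_1=\phi_0G\text{ in }\hat\C\setminus[0,1].
\end{cases}
\end{equation}
We put $|\phi|=|\phi_0|$ for $\re w\le0$ and $|\phi|=|\phi_1|$ for $\re w>0$. The \emph{order} of $\phi$ is
\[
\ord\phi=\sup\{\beta\in\R\,|\,|\phi|=O(|w|^\beta)\text{ as }w\to0\}.
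\]
\end{definition}

Thus \eqref{RH} is an RH problem on the line $\re k=\kappa$. Since $\det G=1$, the determinant of two sections is a well-defined analytic function on $\hat\C\setminus\{\kappa\}$.

\section{Main results}\label{mainsec}

\begin{definition}
A \emph{solution} of the Goursat problem is a function $\E:D\to\Hy$ of the form
\[
\E(x,y)=\E_0(x)+\E_1(y)-1+\int_0^x\!\!\int_0^yh,\qquad h\in L^1_{\rm loc}(D),
\]
which satisfies \eqref{ernst} almost everywhere.
\end{definition}

\begin{theorem}[Existence and uniqueness]\label{th1}
For all data satisfying \eqref{data}, the Goursat problem has a unique solution in $D$. It has the following properties.
\begin{enumerate}[$(a)$]
\item Let $e^V$ be the solution with $p_0,q_1$ replaced by $|p_0|,|q_1|$. Then $V$ is real and solves the linear equation $2\rho V_{xy}=V_x+V_y$. Moreover, $|p|\le V_x$ and $|q|\le V_y$ almost everywhere, and $d(\E,1)\le V$.
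\item If $\E_0,\E_1\in C^n((0,1))$ with $n\ge1$, then $\E\in C^n(\Int D)$. If \eqref{regular} holds, then also $x^\alpha\E_x,\,y^\alpha\E_y,\,x^\alpha y^\alpha\E_{xy}\in C(D)$.
\item For each $y\in[0,1)$, as $x\downarrow0$ outside a null set,
\[
\E_x(x,y)=\Big(\frac{\re\E_1(y)}{\sqrt{1-y}}\,e^{i\int_0^y\im q_1}+o(1)\Big)\E_0'(x)+O(1).
\]
The symmetric statement holds as $y\downarrow0$.
\end{enumerate}
\end{theorem}

By $(b)$, the solution for regular data is a $C^n$-solution in the sense of \cite{LM}. Theorem 1 of \cite{LM} states that if such a solution exists, then the RH problem of that paper is uniquely solvable at every point of $D$ and represents it. This conclusion is now unconditional.

\begin{theorem}[Behavior at the diagonal]\label{th2}
Assume \eqref{data}, and let $\kappa\in(0,1)$ satisfy $L(\kappa)<\infty$. Then the maximum
\begin{equation}\label{vdef}
v=v(\kappa)=2\max\{\ord\phi\,|\,\phi\text{ is a nonzero section}\}
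\end{equation}
exists and is nonnegative. The following hold as $(x,y)\to(\kappa,1-\kappa)$ in $D^\kappa$.
\begin{enumerate}[$(a)$]
\item There is a geodesic $\E^\kappa:\R\to\Hy$ of constant speed $v$ such that
\[
d\big(\E(x,y),\E^\kappa(\tau)\big)=o(\tau).
\]
In particular, $d(\E,1)/\tau\to v$. If $\kappa$ is a H\"older point, then $o(\tau)$ can be replaced by $O(\rho^\epsilon)$ for some $\epsilon>0$.
\item We have $|\cos(\pi v/2)|=|T_{11}(\kappa)|$ and $v\le L(\kappa)/\pi$.
\item If $v>0$, the maximizing section $\psi$ in \eqref{vdef} is unique up to a constant factor, and
\[
\E(x,y)\to\frac{c_2+c_1}{c_2-c_1}\in i\R\cup\{\infty\},\qquad (c_1,c_2)=\psi_0(\infty)A(\infty).
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{hypremark}
For regular data, every $\kappa\in(0,1)$ is a H\"older point. For arbitrary data \eqref{data}, the other points form a set of Hausdorff dimension at most $1/2$. Indeed, let $s\in(1/2,1)$. Outside a set of zero $s$-dimensional measure, the integral of $|p_0(t)|+|q_1(1-t)|$ over $|t-\kappa|<h$ is $O(h^s)$ \cite[Proposition 4.9]{F}. Dyadic summation then gives $\ell(h)=O(h^{s-1/2})$.

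The hypothesis $L(\kappa)<\infty$ cannot be dropped. If $p_0,q_1\ge0$ and $L(\kappa)=\infty$, then $d(\E,1)/\tau\to\infty$, see Section \ref{collinearex}.
\end{remark}

For regular data, the vacuum metric on $\Int D\times\R^2$ is \cite[Chapters 6 and 11]{G}
\begin{equation}\label{metric}
-2e^{-M}dx\,dy+\frac{\rho}{\re\E}\,|dX_1+i\E\,dX_2|^2,
\end{equation}
where
\begin{equation}\label{Meq}
M_x=\frac{\rho^2|p|^2-1}{2\rho},\qquad M_y=\frac{\rho^2|q|^2-1}{2\rho}.
\end{equation}
The solution $\E=\rho^{-v}$ gives the Kasner metric with exponents
\begin{equation}\label{kasner}
\frac{v^2-1}{v^2+3},\qquad\frac{2+2v}{v^2+3},\qquad\frac{2-2v}{v^2+3}.
\end{equation}

\begin{theorem}[Curvature]\label{th3}
Let the data be regular, let $\kappa\in(0,1)$, and put $v=v(\kappa)$. There are $C,\epsilon>0$ such that, as $(x,y)\to(\kappa,1-\kappa)$ in $D^\kappa$, both $\rho|p|$ and $\rho|q|$ equal $v+O(\rho^\epsilon)$, and
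\[
R_{abcd}R^{abcd}=C\rho^{-(v^2+3)}\big((v^2-1)^2+O(\rho^\epsilon)\big).
\]
In particular, if $T_{11}(\kappa)\neq0$, the Kretschmann scalar tends to infinity along every causal curve on which $(x,y)\to(\kappa,1-\kappa)$.
\end{theorem}

Fix $n\ge2$, $\alpha\in[0,1)$ and $m_1,m_2\in\C$. Let $\mathcal X$ be the set of data \eqref{regular} for which $x^\alpha p_0$ and $y^\alpha q_1$ take the values $m_1$ and $m_2$ at the origin. We give $\mathcal X$ the topology of locally uniform convergence of these two functions on $[0,1)$ and of $C^{n-1}$ convergence on compact subsets of $(0,1)$. It is a Baire space. The junction conditions for gravitational waves correspond to $\alpha=1/2$ and $|m_j|\in[1,\sqrt2)$, see \cite{LM}.

\begin{theorem}[Generic data]\label{th4}
For each compact $K\subset(0,1)$ there is an open dense subset of $\mathcal X$ on which the following holds. The function $T_{11}$ has no zero in $K$, and
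\[
v(\kappa)=\frac2\pi\arccos|T_{11}(\kappa)|<1
\]
for all but finitely many $\kappa\in K$. At the remaining points,
\[
v(\kappa)=2-\frac2\pi\arccos|T_{11}(\kappa)|>1.
\]
Consequently, for a residual set of data in $\mathcal X$, the curvature blows up at every point of the open diagonal.
\end{theorem}

The exceptional points are the spikes. The proof identifies them as the points where the Toeplitz operator with symbol $G$ on the line $\re k=\kappa$ fails to be invertible.

\section{Lax pair and eigenfunctions}\label{laxsec}

\subsection{Lax pair}
Let $\E$ be a solution and let $[0,x_1]\times[0,y_1]\subset D$. By the definition of a solution, $\sup_y|p|$ is integrable in $x$, and $x\mapsto q(x,\cdot)\in L^1(0,y_1)$ is the integral of its derivative $q_x$. The symmetric statements also hold. We use these representatives of $p$ and $q$.

\begin{lemma}[The eigenfunction]\label{laxlemma}
For $k\in\hat\C\setminus[0,1]$ there is a unique function $\Phi(x,y,k)\in SL(2,\C)$ with $\Phi(0,0,k)=I$ that solves $\Phi_x=\U\Phi$ on each horizontal line and $\Phi_y=\V\Phi$ on each vertical line. It has the following properties.
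\begin{enumerate}[$(a)$]
\item If $x\le x'$ and $y\le y'$, then $\Pi=\Phi(x',y',k)\Phi(x,y,k)^{-1}$ extends analytically to $\hat\C\setminus[x,1-y]$. If the two points lie on a horizontal or vertical segment, then
\begin{equation}\label{lognorm}
\log\|\Pi^{\pm1}\|\le\frac12\int\big(|p|\re\lambda\,dx+|q|\re\lambda^{-1}dy\big),
\end{equation}
where the integral is taken along that segment.
\item At $k=\infty$,
\[
\Phi(x,y,\infty)=\Phi_\infty(\E):=\frac1{2\sqrt{\re\E}}\begin{pmatrix}\bar\E+1&\bar\E-1\\ \E-1&\E+1\end{pmatrix}\in SU(1,1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\lambda_x=\lambda(1-\lambda^2)/(2\rho)$ and $\lambda_y=(1-\lambda^2)/(2\rho\lambda)$. With \eqref{pq}, this gives $\U_y-\V_x+[\U,\V]=0$ almost everywhere. Define $\Phi$ by solving $\Phi_y=\V\Phi$ with $\Phi(x,0,k)=\Phi_0(x,k)$. The solution of a linear ODE depends smoothly on its coefficient in $L^1$, so $x\mapsto\Phi(x,\cdot,k)$ is absolutely continuous. For almost every $x$, the function $X=\Phi_x-\U\Phi$ solves $X_y=\V X$ and vanishes at $y=0$. Hence $X=0$.

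On a monotone path from $(x,y)$ to $(x',y')$, the cuts of $\lambda$ lie in $[x,1-y]$. This gives the analyticity. The Hermitian parts of $\U$ and $\V$ have norms $\frac12|p|\re\lambda$ and $\frac12|q|\re\lambda^{-1}$, which gives \eqref{lognorm}. Part $(b)$ is checked by differentiation, using $\lambda=1$.
\end{proof}

\subsection{Local analysis at $k=\kappa$}
For the rest of this section we assume that $L(\kappa)<\infty$. Put $G_+=T(\kappa)$ and $G_-=\sigma_3T(\kappa)\sigma_3$.

\begin{lemma}[Limits of $G$]\label{Glemma}
Let $\varpi(r)$ be the supremum of $\|G-G_\pm\|$ over $0<|w|\le r$, $\pi/4\le\pm\arg w\le3\pi/4$, and both signs. Then $\varpi(r)\to0$ as $r\to0$. At a H\"older point, $\varpi(r)=O(r^\gamma)$.
\end{lemma}

\begin{proof}
Let $s=\kappa-x$. In these sectors $|s+w|\ge c(s+|w|)$, so
\[
|\lambda(x,0,k)-\lambda(x,0,\kappa\pm i0)|\le Cs^{-1/2}\min(1,|w|/s).
\]
The same bound holds for $\lambda(0,y,k)^{-1}$ with $s=1-\kappa-y$. Hence the coefficients in \eqref{odes} differ in $L^1$ from their values at $\kappa\pm i0$ by at most $C\int_0^1\min(1,|w|/s)\,d\ell(s)$. This tends to zero, and is $O(|w|^\gamma)$ at a H\"older point. Passing from $\kappa+i0$ to $\kappa-i0$ changes the sign of $\lambda$, which amounts to conjugation by $\sigma_3$.
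\end{proof}

The matrix $\mathsf N=G_+G_-^{-1}\in SU(2)$ has eigenvalues $e^{\pm2\pi i\nu}$ with $\nu\in[0,\frac12]$. Taking its trace gives
\begin{equation}\label{trace}
\cos2\pi\nu=2|T_{11}|^2-1.
\end{equation}
Let $\Lambda=(\nu+\Z)\cup(-\nu+\Z)$. By a \emph{local section} we mean a solution of \eqref{RH} on a punctured disk $0<|w|<r$.

We convert local sections into solutions of a $\bar\partial$-equation. In doing so we replace $\phi_0$ and $G$ by $\phi_0Q$ and $Q^{-1}G$, with $Q\in SU(2)$ chosen so that $\mathsf N$ becomes $e^{2\pi i\nu\sigma_3}$. This does not change norms or determinants.

Slit the disk so that $0\le\arg w\le2\pi$. Let $\chi(\arg w)$ be smooth, equal to $1$ for $\re w\ge0$, and equal to $0$ for $3\pi/4\le\arg w\le5\pi/4$. For small $r$, set
\[
F=\begin{cases}\phi_0\exp\big(\chi\log(GG_\pm^{-1})\big),&\re w\le0,\\ \phi_1G_\pm^{-1},&\re w\ge0.\end{cases}
\]
Here the sign is that of $\im w$, and the exponential is $I$ where $\chi=0$. The two formulas agree where $\re w \ge 0$ and $w$ is close to the imaginary axis. The values of $F$ at $\arg w=2\pi$ are those at $\arg w=0$ times $\mathsf N$. Therefore
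\begin{equation}\label{dbar}
Fw^{-\nu\sigma_3}\text{ is single-valued},\qquad\bar\partial F=F\,\Xi,
\end{equation}
where $\Xi=(\bar\partial\chi)\log(GG_\pm^{-1})$ satisfies $\|\Xi\|\le C\varpi(|w|)/|w|$. Conversely, by Weyl's lemma, every continuous distributional solution of \eqref{dbar} comes from a local section. The correspondence preserves determinants, and $F$ is obtained from $\phi_0$ or $\phi_1$ by a matrix within $O(\varpi(|w|))$ of a unitary one.

Let $\|F\|_\beta=\sup_{0<|w|<r}|w|^{-\beta}|F|$. For $\sigma\in\R\setminus\Z$, the operator
\[
\mathcal C_\sigma H(w)=\frac1\pi\int_{|\zeta|<r}\Big(\frac w\zeta\Big)^{\lceil\sigma\rceil}\frac{H(\zeta)}{w-\zeta}\,dA(\zeta)
\]
is a right inverse of $\bar\partial$ on the punctured disk. Since $\sigma-\lceil\sigma\rceil\in(-1,0)$, scaling the integral gives $\|\mathcal C_\sigma H\|_\sigma\le C_\sigma\|H\|_{\sigma-1}$. For $\beta\notin\Lambda$, put
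\[
\mathcal T_\beta(H_1,H_2)=\big(w^\nu\mathcal C_{\beta-\nu}(w^{-\nu}H_1),\ w^{-\nu}\mathcal C_{\beta+\nu}(w^\nu H_2)\big).
\]
This is a right inverse of $\bar\partial$ whose values have the monodromy in \eqref{dbar}. It depends only on the component of $\R\setminus\Lambda$ containing $\beta$, and
\begin{equation}\label{Tbound}
\|\mathcal T_\beta(F\Xi)\|_\beta\le C_\beta\,\varpi(r)\|F\|_\beta
\end{equation}
with $C_\beta$ independent of $r$.

\begin{lemma}[A local basis]\label{locallemma}
There are local sections $\xi^\pm$ with $\det(\xi^+,\xi^-)=1$ and $\ord\xi^\pm\ge\pm\nu$. Every local section has the form $\phi=a_+\xi^++a_-\xi^-$, with $a_\pm$ analytic in a punctured disk, and
\begin{equation}\label{ordformula}
\ord\phi=\min(\ord a_++\nu,\ \ord a_--\nu).
\end{equation}
\end{lemma}

\begin{proof}
Choose $\delta\in(0,\frac12)$ such that the intervals $[\pm\nu-\delta,\pm\nu)$ do not meet $\Lambda$. Let $F_0^+=(w^\nu,0)$ and $F_0^-=(0,w^{-\nu})$. For small $r$, by \eqref{Tbound}, the equations
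\[
F^\pm=F_0^\pm+\mathcal T_{\pm\nu-\delta}(F^\pm\Xi)
\]
have solutions with $\|F^\pm-F_0^\pm\|_{\pm\nu-\delta}\le C\varpi(r)r^\delta$.

Let $\beta\in(\pm\nu-\delta,\pm\nu)$ and choose $r'<r$ small. The contribution of $|\zeta|\ge r'$ to the integral has finite $\|\cdot\|_\beta$-norm, and we absorb it into the inhomogeneous term. The remaining equation on $|w|<r'$ is a contraction for both $\|\cdot\|_\beta$ and $\|\cdot\|_{\pm\nu-\delta}$. Hence $F^\pm=O(|w|^\beta)$, and the corresponding local sections have order at least $\pm\nu$.

Their determinant is analytic and $O(|w|^{-2\delta})$, so its singularity is removable. It equals $1+O(\varpi(r))$ on $|w|=r/2$, and hence also inside this circle. Dividing the first section by the determinant gives $\xi^+$, and we take the second as $\xi^-$.

Finally, $\phi=a_+\xi^++a_-\xi^-$ with $a_+=\det(\phi,\xi^-)$ and $a_-=\det(\xi^+,\phi)$. The first of these identities gives ``$\ge$'' in \eqref{ordformula}, and the other two give ``$\le$''.
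\end{proof}

\subsection{Factorization}

\begin{lemma}[A global basis]\label{globallemma}
There are $\mu\in\Lambda$, $\mu\ge0$, and sections $\psi,\tilde\psi$ with
\[
\det(\psi,\tilde\psi)=1,\qquad\ord\psi=\mu,\qquad\ord\tilde\psi=-\mu.
\]
No nonzero section has order greater than $\mu$. If $\mu>0$, every section of order $\mu$ is a constant multiple of $\psi$.

Let $Y_j$ be the matrix with rows $\psi_j,\tilde\psi_j$. Put $Y=Y_0$ for $\re w\le0$ and $Y=Y_1$ for $\re w>0$. At a H\"older point, the sections can be chosen so that, for some $\epsilon>0$ and some vector $a\ne0$,
\begin{equation}\label{refined}
\big\||w|^{-\mu\sigma_3}Y\big\|\le1+O(|w|^\epsilon),\qquad\psi_0=(-w)^\mu\big(a+O(|w|^\epsilon)\big)\ \text{ for }\re w\le0.
\end{equation}
\end{lemma}

\begin{proof}
The transition function $G$ defines a holomorphic vector bundle of rank two on $\hat\C\setminus\{\kappa\}$. We extend it over $\kappa$ by declaring $\xi^\pm$ to be a frame. By the Birkhoff--Grothendieck theorem \cite{Gr}, every holomorphic vector bundle on $\hat\C$ is a direct sum of line bundles $\mathcal O(j)$. Thus there are two sections of finite order that are linearly independent at every point other than $\kappa$. Their determinant is meromorphic on $\hat\C$, with no zero or pole outside $\kappa$, so it is constant. We normalize it to $1$.

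For any such pair $\psi,\tilde\psi$, the orders $\mu\ge\tilde\mu$ lie in $\Lambda$ by \eqref{ordformula}, and $\mu+\tilde\mu\le0$. As $\Lambda+\Lambda$ is discrete, we can choose the pair so that $\mu+\tilde\mu$ is maximal. Write $\psi=a_+\xi^++a_-\xi^-$. Let $b\ne0$ be the vector formed by the Laurent coefficient of $w^{\mu-\nu}$ in $a_+$ and that of $w^{\mu+\nu}$ in $a_-$, where nonintegral powers have coefficient zero. Define $\tilde b$ in the same way from $\tilde\psi$ and $\tilde\mu$. Then
\[
1=\det(\psi,\tilde\psi)=w^{\mu+\tilde\mu}\big(\det(b,\tilde b)+o(1)\big).
\]
Suppose that $\mu+\tilde\mu<0$. Then $\tilde b=cb$ for some $c\ne0$, so $\mu-\tilde\mu$ is a nonnegative integer. Replacing $\tilde\psi$ by the section $\tilde\psi-cw^{\tilde\mu-\mu}\psi$ raises its order and preserves the determinant. This contradicts maximality, so $\tilde\mu=-\mu$.

Any section $\phi$ can be written as
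\begin{equation}\label{expand}
\phi=\det(\phi,\tilde\psi)\,\psi+\det(\psi,\phi)\,\tilde\psi.
\end{equation}
The two coefficients are analytic in $\hat\C\setminus\{\kappa\}$ and have orders at least $\ord\phi-\mu$ and $\ord\phi+\mu$. Liouville's theorem now gives the extremal property of $\mu$ and the uniqueness of $\psi$.

Now let $\kappa$ be a H\"older point, and let $F$ correspond to $\psi$. Choose $\epsilon\in(0,\gamma)$ such that the intervals $(\pm\mu,\pm\mu+\epsilon]$ do not meet $\Lambda$. Then $F\Xi=O(|w|^{\mu+\epsilon-1})$, so $\mathcal T_{\mu+\epsilon}(F\Xi)=O(|w|^{\mu+\epsilon})$. The difference $F-\mathcal T_{\mu+\epsilon}(F\Xi)$ is analytic with monodromy $\mathsf N$ and has order at least $\mu$. It is therefore a series in the powers $w^\sigma$ with $\sigma\in\Lambda$ and $\sigma\ge\mu$. The same argument applies to $\tilde\psi$, and we obtain
\[
F=w^\mu\big(b+O(|w|^\epsilon)\big),\qquad\tilde F=w^{-\mu}\big(\tilde b+O(|w|^\epsilon)\big)
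\]
with new constant vectors satisfying $\det(b,\tilde b)=1$.

The vectors $b,\tilde b$ are eigenvectors of the unitary matrix $\mathsf N$ with eigenvalues $e^{\pm2\pi i\mu}$. If $2\mu\notin\Z$, they are orthogonal. If $2\mu\in\Z$, we make them orthogonal by subtracting a multiple of $w^{-2\mu}\psi$ from $\tilde\psi$. After multiplying $\psi$ and $\tilde\psi$ by reciprocal constants, $b$ and $\tilde b$ are orthonormal. This gives \eqref{refined}.
\end{proof}

\section{Proofs of main results}\label{proofsec}

\subsection{Proof of Theorem \ref{th1}}
It suffices to work in a rectangle $[0,x_1]\times[0,y_1]\subset D$. Regard $L^1=L^1(0,y_1)$ as a real Banach space. For $c\in\C$ and $u\in L^1$, put $\theta(y)=\int_0^y\im u$ and
\begin{equation}\label{Pformula}
\mathcal P(x,c,u)(y)=\frac{e^{i\theta(y)}}{\sqrt{1-x-y}}\Big(c\sqrt{1-x}+\int_0^y\frac{e^{-i\theta(y')}u(y')}{2\sqrt{1-x-y'}}\,dy'\Big).
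\end{equation}
The map $\mathcal P$ is smooth with values in $C([0,y_1])$, and $\|\mathcal P\|_\infty\le C(|c|+\|u\|_{L^1})$. The first equation in \eqref{pq}, with $p(x,0)=p_0(x)$, is equivalent to $p(x,\cdot)=\mathcal P(x,p_0(x),q(x,\cdot))$. The second equation becomes an ODE in $L^1$ for $u(x)=q(x,\cdot)$:
\begin{equation}\label{banachode}
u'=iu\im\mathcal P+\frac{\mathcal P+u}{2\rho},\qquad u(0)=q_1,\qquad\mathcal P=\mathcal P(x,p_0(x),u).
\end{equation}

On bounded sets of $u$, the right-hand side is bounded and Lipschitz with constant $C(1+|p_0(x)|)$, which is integrable in $x$. The contraction principle gives local existence and uniqueness. The term $iu\im\mathcal P$ does not change $|u|$, so $\partial_x|q|\le(|p|+|q|)/(2\rho)$ and
\[
\|u(x)\|_{L^1}\le\|q_1\|_{L^1}+C\int_0^x\big(|p_0|+\|u\|_{L^1}\big)\,dx'.
\]
By Gronwall's inequality, the solution exists on $[0,x_1]$. Every solution of the Goursat problem yields a solution of \eqref{banachode}, so uniqueness follows.

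It remains to recover $\E$. The functions $\sup_y|p|$ and $\sup_x|q|$ are integrable, so $p_y$ and $q_x$ are integrable on the rectangle. By \eqref{pq}, $\re p_y=\re q_x$. Hence there is a continuous $f>0$ with $f(0,0)=1$ and $d\log f=\re p\,dx+\re q\,dy$. Using \eqref{pq} again,
\[
(fp)_y=(fq)_x=f\Big(pq+\frac{p+q}{2\rho}\Big)=:h.
\]
The function $\E=\E_0+\E_1-1+\iint h$ satisfies $\E_x=fp$ and $\E_y=fq$. Thus $\re\E=f$, and $\E$ is a solution.

Part $(a)$ rests on the following comparison principle.

\begin{lemma}\label{comparison}
Let $(P,Q)$ be an integrable real solution of $P_y=Q_x=(P+Q)/(2\rho)$ on a closed rectangle in $D$. If $|p|\le P$ on the bottom side and $|q|\le Q$ on the left side, then both inequalities hold almost everywhere in the rectangle.
\end{lemma}

\begin{proof}
By \eqref{pq}, $\partial_y|p|$ and $\partial_x|q|$ are at most $(|p|+|q|)/(2\rho)$. Hence the function $\delta=(|p|-P)_++(|q|-Q)_+$ satisfies
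\[
\delta(x,y)\le C\int^y\delta(x,y')\,dy'+C\int^x\delta(x',y)\,dx',
\]
where the integrals start at the bottom and left sides. Multiply by $e^{-t(x+y)}$ and integrate over the rectangle. For $t>2C$ this forces $\delta=0$.
\end{proof}

By uniqueness, real data give a real solution, and for real $p,q$ the system \eqref{pq} is the linear system of the lemma. Taking $(P,Q)=(V_x,V_y)$ and integrating proves $(a)$.

For $(b)$, the right-hand side of \eqref{banachode} is $C^{n-1}$ for $x>0$. Thus $u$ is $C^n$ there, and \eqref{Pformula} shows that $\partial_x^jp$ is continuous for $x>0$ and $j\le n-1$. By symmetry, $\partial_y^jq$ is continuous for $y>0$ and $j \le n-1$. The mixed derivatives are obtained inductively from \eqref{pq}. Hence $p,q\in C^{n-1}(\Int D)$ and $\E\in C^n(\Int D)$. Under \eqref{regular}, the continuity of $x^\alpha\E_x$ follows from \eqref{Pformula}, that of $y^\alpha\E_y$ by symmetry, and that of $x^\alpha y^\alpha\E_{xy}$ from \eqref{ernst}.

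Part $(c)$ follows from \eqref{Pformula}, because $u(x)\to q_1$ in $L^1$ as $x\downarrow0$. \qed

\subsection{Proof of Theorem \ref{th2}}
By Lemma \ref{globallemma}, the maximum in \eqref{vdef} exists and $v=2\mu$. Since $\mu\in\Lambda$, equation \eqref{trace} gives $|\cos\pi\mu|=|T_{11}|$. This is the identity in $(b)$.

Fix $0\le x<\kappa$ and $0\le y<1-\kappa$, and let $\Sigma=[x,1-y]$. For $k\notin\Sigma$, put
\[
z=\frac{1+\lambda(x,y,k)}{1-\lambda(x,y,k)},\qquad g=\frac{k-\kappa}{z}.
\]
Then $|z|>1$, and $|z|\to1$ as $k\to\Sigma$. The function $g$ is analytic and has no zeros in the simply connected domain $\hat\C\setminus\Sigma$, and $g(\infty)=\rho/4$. Define
\[
Z(k)=g^{-\mu\sigma_3}Y_0A\,\Phi(x,y,k)^{-1}=g^{-\mu\sigma_3}Y_1B\,\Phi(x,y,k)^{-1},
\]
taking the branch with $g^\mu(\infty)>0$. We have
\begin{equation}\label{split}
A\,\Phi(x,y,k)^{-1}=\big[\Phi(\kappa,0,k)\Phi(x,0,k)^{-1}\big]\big[\Phi(x,y,k)\Phi(x,0,k)^{-1}\big]^{-1}.
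\end{equation}
By Lemma \ref{laxlemma}, the first expression for $Z$ is therefore analytic off $[x,1]$. Likewise, the second is analytic off $[0,1-y]$. Hence $Z$ is analytic in $\hat\C\setminus\Sigma$.

\begin{lemma}[Maximum principle]\label{maxlemma}
Suppose that $\||w|^{-\mu\sigma_3}Y\|\le C_0|w|^{-\delta}$ for $0<|w|\le2\rho$, where $\delta\ge0$. Then
\[
\|Z(\infty)\|\le C_0(\rho/4)^{-\delta}e^{\ell(\rho)/2}.
\]
\end{lemma}

\begin{proof}
The functions
\begin{align*}
h_0(k)&=\frac12\int_x^\kappa|p_0(x')|\sqrt{\frac{1-x'}{\kappa-x'}}\,\re\sqrt{\frac{k-\kappa}{k-x'}}\,dx',\\
h_1(k)&=\frac12\int_y^{1-\kappa}|q_1(y')|\sqrt{\frac{1-y'}{1-\kappa-y'}}\,\re\sqrt{\frac{k-\kappa}{k-1+y'}}\,dy'
\end{align*}
are nonnegative and harmonic in $\hat\C\setminus\Sigma$, and $h_0(\infty)+h_1(\infty)\le\ell(\rho)/2$. We have
\[
\lambda(x',0,k)^2+\frac{1-\kappa}{\kappa-x'}=\frac{1-x'}{\kappa-x'}\cdot\frac{k-\kappa}{k-x'},
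\]
and $\re\sqrt{\zeta+t}$ is a nondecreasing function of $t\ge0$. By \eqref{lognorm}, the norm of the first factor in \eqref{split} is therefore at most $e^{h_0(k)}$.

Consider the subharmonic function
\[
S=\log\|Z\|+\delta\log|g|-h_0-h_1
\]
on $\hat\C\setminus\Sigma$. Let $k$ tend to a point $k_*\in\Sigma$ with $\re k\le\kappa$, so that $k_*\in[x,\kappa]$. Uniformly for $y'\in[0,y]$,
\[
\lambda(x,y',k)^{-2}\to\frac{k_*-x}{k_*-1+y'}\le0,
\]
because $1-y-\kappa>0$. Thus $\re\lambda(x,y',k)^{-1}\to0$ uniformly, and by \eqref{lognorm} the norm of the second factor in \eqref{split} tends to $1$. Finally,
\[
|g|^\delta\|g^{-\mu\sigma_3}Y_0\|\le C_0|z|^{\mu-\delta}\to C_0.
\]
Hence $\limsup S\le\log C_0$. For $\re k>\kappa$ we argue in the same way with $Y_1$, $B$ and $h_1$, using
\[
\lambda(0,y',k)^{-2}+\frac{\kappa}{1-\kappa-y'}=\frac{1-y'}{1-\kappa-y'}\cdot\frac{k-\kappa}{k-1+y'}.
\]
The maximum principle gives $S(\infty)\le\log C_0$, as required.
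\end{proof}

Let $Y_\infty=Y_0(\infty)A(\infty)\in SL(2,\C)$, so that
\begin{equation}\label{Zinf}
Z(\infty)=(\rho/4)^{-\mu\sigma_3}Y_\infty\Phi_\infty(\E(x,y))^{-1}.
\end{equation}
The hypothesis of Lemma \ref{maxlemma} holds for every $\delta>0$, with $C_0$ depending only on $\delta$ when $\rho$ is small. At a H\"older point it holds with $\delta=0$ and $C_0=1+O(\rho^\epsilon)$, by \eqref{refined}. Since $\det Z=1$, we conclude that
\begin{equation}\label{Zbound}
0\le\log\|Z(\infty)\|=\begin{cases}o(\tau)&\text{in general},\\O(\rho^\epsilon)&\text{at a H\"older point}.\end{cases}
\end{equation}
By continuity of \eqref{Zinf}, these estimates extend to the points of $D^\kappa$ with $x=\kappa$ or $y=1-\kappa$.

Hyperbolic $3$-space is the quotient $SU(2)\backslash SL(2,\C)$, where the distance between $[X]$ and $[X']$ is $2\log\|X'X^{-1}\|$. The map $\E\mapsto[\Phi_\infty(\E)]$ identifies $\Hy$ isometrically with the totally geodesic plane defined by $SU(1,1)$. The curve
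\[
\Gamma(\tau)=[(e^{-\tau}/4)^{-\mu\sigma_3}Y_\infty]
\]
is a geodesic of speed $2\mu=v$, and \eqref{Zbound} bounds the distance from $\E(x,y)$ to $\Gamma(\tau)$.

If $v=0$, then $\Gamma$ is a point, and we let $\E^\kappa$ be the nearest point of $\Hy$. At a H\"older point, \eqref{Zbound} shows that this is $\Gamma$ itself. If $v>0$, use an upper half-space model in which $\Gamma$ moves vertically upwards. The plane $\Hy$ cannot be a hemisphere, since its distance to $\Gamma(\tau)$ is $o(\tau)$. It is therefore a vertical plane. A horizontal translate $\E^\kappa$ of $\Gamma$ lies in it, at distance $O(e^{-v\tau})$ from $\Gamma(\tau)$. This proves $(a)$.

If $v>0$, then the first row of $Y_\infty\Phi_\infty(\E)^{-1}$ tends to zero, by \eqref{Zinf} and \eqref{Zbound}. Its first entry is
\[
\frac{(c_1-c_2)\E+c_1+c_2}{2\sqrt{\re\E}}.
\]
If $c_1=c_2$, it follows that $\re\E\to\infty$. Otherwise $\E$ stays bounded and tends to $(c_2+c_1)/(c_2-c_1)$. The limit lies on the boundary of $\Hy$, since $d(\E,1)\to\infty$. This proves $(c)$.

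It remains to prove the inequality in $(b)$. Let $v_*$ be the velocity of the solution $e^V$ in Theorem \ref{th1}$(a)$, so that $v\le v_*$. For $t>0$, the solution $e^{tV}$ has velocity $tv_*$, and its matrix $T$ is $\exp(\frac i2tL(\kappa)\sigma_1)$. Hence $|\cos(\pi tv_*/2)|=|\cos(tL(\kappa)/2)|$ for all $t>0$, which gives $\pi v_*=L(\kappa)$. \qed

\subsection{Proof of Theorem \ref{th3}}
We work in the part of $D^\kappa$ where $x\ge x_1$ and $y\ge y_1$, for fixed $x_1\in(0,\kappa)$ and $y_1\in(0,1-\kappa)$. Its bottom and left sides are compact subsets of $\Int D$. Lemma \ref{comparison} with $P=Q=C/\rho$ gives $p,q=O(\rho^{-1})$.

An orientation-preserving isometry of $\Hy$ preserves \eqref{ernst}, $|p|$ and $|q|$, and it changes \eqref{metric} only by a linear transformation of $(X_1,X_2)$. We may thus assume that $\E^\kappa(\tau)=e^{v\tau}$. By Theorem \ref{th2},
\[
\E=\rho^{-v}(1+\delta),\qquad\delta=O(\rho^\epsilon),
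\]
where we take $\epsilon<1/2$. From $q=(v(1+\delta)/\rho+\delta_y)/(1+\re\delta)$ we obtain first $\delta_y=O(\rho^{-1})$ and then
\[
q=v/\rho+\delta_y+O(\rho^{\epsilon-1}).
\]
By \eqref{pq}, $(\rho p)_y=i\rho p\im q+(q-p)/2=O(\rho^{-1})$. Hence $r=\rho p-v-i\rho p\im\delta-\delta/2$ satisfies
\[
r_y=-\frac r{2\rho}+O(\rho^{\epsilon-1}),\qquad\text{that is,}\qquad(\rho^{-1/2}r)_y=O(\rho^{\epsilon-3/2}).
\]
Integration from $y_1$ gives $r=O(\rho^\epsilon)$. Thus $\rho p=v+O(\rho^\epsilon)$, and likewise $\rho q=v+O(\rho^\epsilon)$.

Now \eqref{pq} gives $q_x=v\rho^{-2}+O(\rho^{\epsilon-2})$. Differentiating the first equation in \eqref{pq} with respect to $x$, we find that $u=p_x-v\rho^{-2}$ satisfies
\[
u_y=\Big(i\im q+\frac1{2\rho}\Big)u+O(\rho^{\epsilon-3}).
\]
So $\partial_y(\sqrt\rho\,|u|)\le C\rho^{\epsilon-5/2}$, and $\rho^2p_x=v+O(\rho^\epsilon)$. Likewise $\rho^2q_y=v+O(\rho^\epsilon)$. By \eqref{Meq}, the gradient of $M+\frac12(v^2-1)\log\rho$ is $O(\rho^{\epsilon-1})$. Hence
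\[
e^{2M}=C\rho^{1-v^2}\big(1+O(\rho^\epsilon)\big),\qquad C>0.
\]

In the coframe
\[
e^{-M/2}dx,\quad e^{-M/2}dy,\quad\sqrt{\rho/\re\E}\,(dX_1-\im\E\,dX_2),\quad\sqrt{\rho\re\E}\,dX_2,
\]
the metric has constant coefficients. The structure functions are $e^{M/2}$ times linear combinations of $\rho^{-1}$, $M_x$, $M_y$ and the real and imaginary parts of $p,q$. Eliminating $p_y$, $q_x$ and the derivatives of $M$ by \eqref{pq} and \eqref{Meq}, we get
\[
R_{abcd}R^{abcd}=e^{2M}\rho^{-4}\,\mathcal Q(\rho p,\rho q,\rho^2p_x,\rho^2q_y),
\]
where $\mathcal Q$ is a universal polynomial in the real and imaginary parts of its arguments.

We evaluate $\mathcal Q$ on the Kasner solution $\E=\rho^{-v}$, $e^{2M}=\rho^{1-v^2}$. Its proper time $t$ satisfies $t^4=64(v^2+3)^{-4}\rho^{v^2+3}$, and its Kretschmann scalar is $-16t^{-4}$ times the product of the exponents \eqref{kasner}. Thus $\mathcal Q(v,v,v,v)=(v^2-1)^2(v^2+3)$, and the asymptotic formula follows.

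Finally, $v=1$ implies $T_{11}(\kappa)=0$. A causal curve on which $(x,y)\to(\kappa,1-\kappa)$ stays in $D^\kappa$, because $x$ and $y$ are monotone along it. \qed

\subsection{Proof of Theorem \ref{th4}}
Let $H_0$ and $H_1$ be the Hardy spaces $H^2$ of row vectors on $\re w<0$ and $\re w>0$. Each is its own annihilator for the nondegenerate bilinear form $\int_{i\R}\det(\phi,\phi')\,dw$ on $L^2(i\R)$. Define
\[
\W(\phi,\phi')=\int_{i\R}\det(\phi G,\phi')\,dw,\qquad\phi\in H_0,\ \phi'\in H_1.
\]
As an operator $H_0\to H_1^*\cong L^2/H_1\cong H_0$, this is the Toeplitz operator with symbol $G$. Derivatives with respect to $\kappa$ are taken at fixed $w$. We only use perturbations of the data that add to $p_0$ a function in $C_c^\infty((0,1))$.

\begin{lemma}\label{toeplitz}
\begin{enumerate}[$(a)$]
\item $\W$, $T$ and their $\kappa$-derivatives are continuous on $\mathcal X\times(0,1)$. On a finite-dimensional family of perturbations, $\W$ and $T$ are jointly $C^1$ in $\kappa$ and the parameters.
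\item If $T_{11}\ne0$, then $\W$ is Fredholm. Its left and right null spaces are spanned by the functions $w^{-l}\psi_0$ and $w^{-l}\psi_1$, respectively, where $1\le l\le j:=\lfloor\mu+\frac12\rfloor$.
\end{enumerate}
\end{lemma}

\begin{proof}
Split the ODE defining $A$ at a fixed point $x_1\in(0,\kappa)$. On $[0,x_1]$, $\lambda$ and its $\kappa$-derivatives are bounded uniformly in $w\in i\R$. On $[x_1,\kappa]$, substitute $x=\kappa-(\kappa-x_1)s^2$. Then $s\lambda$ and its $\kappa$-derivatives are bounded uniformly in $s\in(0,1]$ and $w\in i\R$, and $p_0$ is $C^1$ on this interval. The same applies to $B$. This gives $(a)$ for $G\in L^\infty(i\R)$, and hence for $\W$ and $T$.

By the Gohberg--Krupnik criterion \cite{BS,CG}, a Toeplitz operator on $H^2$ with piecewise continuous matrix symbol is Fredholm if and only if, at each point, all convex combinations of the two one-sided limits are invertible. On $i\R\cup\{\infty\}$ the only jump of $G$ is at $w=0$. The condition there is that $-1$ is not an eigenvalue of $\mathsf N$. By \eqref{trace}, this means $T_{11}\ne0$, or equivalently $\mu+\frac12\notin\Z$.

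Both null spaces are given by the pairs $(\phi_0,\phi_1)\in H_0\times H_1$ with $\phi_1=\phi_0G$ on $i\R$. By Morera's theorem, such a pair continues analytically to $\C\setminus[\kappa,1]$ and $\C\setminus[0,\kappa]$. The mean value inequality on disks of radius $|w|/4$ gives $|\phi|=O(|w|^{-1/2})$ at $0$ and at $\infty$. So $\phi$ is a section of order at least $-\frac12$ that vanishes at infinity. In \eqref{expand}, the second coefficient is then zero, and the first is a combination of $w^{-1},\dots,w^{-j}$. Conversely, the sections $w^{-l}\psi$ with $1\le l\le j$ lie in $H_0\times H_1$, since $\mu-j>-\frac12$.
\end{proof}

\begin{lemma}[Variations]\label{variations}
Fix data in $\mathcal X$ and $\kappa\in(0,1)$.
\begin{enumerate}[$(a)$]
\item If $T_{11}=0$, the derivative of $T_{11}$ with respect to perturbations has real rank two.
\item Suppose that $T_{11}\ne0$ and $j\ge1$. The derivative of $\W$ with respect to perturbations, restricted to the null spaces, has real rank at least one. If $j\ge2$, it has real rank at least two.
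\item If $\mu>1$, then $\partial_\kappa\W(w^{-1}\psi_0,w^{-1}\psi_1)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Vary $p_0$ in the direction $\eta\varphi(x)$, where $\eta\in\C$ and $\varphi\in C_c^\infty((0,\kappa))$ is real. Then
\[
\dot GG^{-1}=\int_0^\kappa\varphi(x)\,\Pi_x\U_\eta\Pi_x^{-1}\,dx,\qquad\Pi_x=A\,\Phi_0(x,k)^{-1},
\]
where $\U_\eta$ is $\U(x,0,k)$ with $p$ replaced by $\eta$. With $s=\kappa-x$, we have $\Pi_x=I+O(\sqrt s)$ as $s\downarrow0$, uniformly for $k$ near $\kappa$.

At $k=\kappa+i0$, this shows that $\dot T_{11}$ is the integral of $\varphi$ against
\[
\frac i2\sqrt{\frac{1-\kappa}s}\,\big(\bar\eta\,T_{21}+o(1)\big).
\]
If $T_{11}=0$, then $|T_{21}|=1$. Taking $\eta=1$ and $\eta=i$, with $\varphi$ concentrated near $\kappa$, proves $(a)$.

For $(b)$, let $1\le l,l'\le j$ and $m=l+l'$, and put $u=\psi_0\Pi_x$. Then $\dot\W(w^{-l}\psi_0,w^{-l'}\psi_1)=\int\varphi\,b_m\,dx$, where
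\[
b_m(x)=\int_{i\R}\det(u\U_\eta,u)\frac{dw}{w^m},
\]
and
\[
\det(u\U_\eta,u)=\frac\lambda2(\eta u_2^2-\bar\eta u_1^2)-i(\im\eta)\,u_1u_2.
\]
The integrand is analytic in the left half-plane off $[-s,0]$. It is $O(|w|^{-2})$ at infinity and $O(|w|^{2\mu-m})$ at $0$, where $2\mu-m>-1$. Deform the contour to the circle $w=s\omega$, $|\omega+1|=1$. By \eqref{refined}, as $s\downarrow0$,
\[
b_m=s^{2\mu-m+1/2}\Big(\frac{\sqrt{1-\kappa}}2(\eta a_2^2-\bar\eta a_1^2)J_m+o(1)\Big),
\]
where, by collapsing the circle onto $[-1,0]$,
\[
J_m=\oint\frac{(-\omega)^{2\mu}\,d\omega}{\omega^m\sqrt{-1-\omega}}=\pm2i\int_0^1\frac{t^{2\mu-m}}{\sqrt{1-t}}\,dt\ne0.
\]
Since $a\ne0$, we can choose $\eta$ with $\eta a_2^2\ne\bar\eta a_1^2$. The functions $b_2,\dots,b_{2j}$ then behave like distinct powers of $s$, so they are linearly independent over $\C$. Hence the vectors $(\int\varphi\,b_m)_m$ span $\C^{2j-1}$ over $\C$, and $(b)$ follows.

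For $(c)$, we have
\[
\partial_\kappa G=\U(\kappa,0,k)G+G\,\V(0,1-\kappa,k)+\partial_wG.
\]
Let $\phi=w^{-1}\psi$. Differentiating $\phi_1=\phi_0G$ with respect to $w$, we obtain
\[
\det(\phi_0\,\partial_\kappa G,\phi_1)=\det(\phi_0\U-\partial_w\phi_0,\phi_0)+\det(\phi_1\V+\partial_w\phi_1,\phi_1).
\]
The two terms on the right are analytic in the left and right half-planes, respectively, and are $O(|w|^{-2})$ at infinity. By Lemma \ref{Glemma}, the bounds $\phi_0,\phi_1=O(|w|^{\mu-1})$ extend to sectors slightly larger than these half-planes. Cauchy's estimates then show that both terms are $O(|w|^{2\mu-3})$ at $0$. If $\mu>1$, each term is integrable on $i\R$ and has integral zero.
\end{proof}

Near a point where $\W$ is Fredholm with $j$-dimensional null spaces, its Schur complement is a $j\times j$ matrix $S$ with the regularity in Lemma \ref{toeplitz}$(a)$. It vanishes at that point and satisfies $\dim\ker\W=\dim\ker S$. Wherever $S=0$, the derivative of $S$ is the derivative of $\W$ restricted to the null spaces, in suitable bases.

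Let $\mathcal O_K$ be the set of data such that, for each $\kappa\in K$, we have $T_{11}\ne0$ and either
\begin{enumerate}[$(i)$]
\item $j=0$, or
\item $j=1$ and $\partial_\kappa\W(w^{-1}\psi_0,w^{-1}\psi_1)\ne0$.
\end{enumerate}
In case $(ii)$, $S$ is a scalar with $\partial_\kappa S\neq 0$. Hence $\mathcal O_K$ is open, and only finitely many $\kappa\in K$ are of type $(ii)$. In case $(i)$ we have $v<1$. In case $(ii)$ we have $1<v\le2$, by Lemma \ref{variations}$(c)$. Together with Theorem \ref{th2}$(b)$, this gives the two formulas of Theorem \ref{th4}.

To prove density we use the following observation. Suppose that a closed set of pairs (data, $\kappa$) is given locally by an equation $S=0$. Suppose also that, for the given data, the derivative of $S$ with respect to perturbations has real rank at least $r\in\{1,2\}$ at each zero in $K$. By compactness, one family of perturbations with parameter $\zeta\in\R^N$ achieves this rank at all these zeros. For small $\zeta$, the zeros $(\zeta,\kappa)$ with $\kappa\in K$ then lie in finitely many $C^1$ manifolds of dimension $N+1-r$, each defined by $r$ real components of $S$. By Sard's theorem, almost every $\zeta$ is a regular value of their projections to $\R^N$. For such $\zeta$ there is no zero in $K$ if $r=2$, and $\partial_\kappa S\ne0$ at every zero in $K$ if $r=1$.

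Start from arbitrary data in $\mathcal X$. Applying the observation with $S=T_{11}$ and Lemma \ref{variations}$(a)$, we arrange that $T_{11}\ne0$ on $K$. Then $j$ is upper semicontinuous and has a finite maximum on $K$. If this maximum is at least two, we apply the observation to the set where it is attained, using the Schur complement and Lemma \ref{variations}$(b)$. This lowers the maximum. After finitely many steps $j\le1$ on $K$, and a last application with $r=1$ gives data in $\mathcal O_K$. Each step uses an arbitrarily small perturbation and preserves the open conditions already achieved. Thus $\mathcal O_K$ is dense.

The final assertion follows by exhausting $(0,1)$ with compact sets and applying Theorem \ref{th3}. \qed

\section{Examples}\label{examplesec}

\subsection{Collinear waves}\label{collinearex}
Let $\E_j=e^{s_j}$ with $s_j$ real, assume that $L(\kappa)<\infty$, and put
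\begin{equation}\label{L0L1}
L_0=\int_0^\kappa\sqrt{\frac{1-\kappa}{\kappa-x}}\,s_0'(x)\,dx,\qquad L_1=\int_0^{1-\kappa}\sqrt{\frac\kappa{1-\kappa-y}}\,s_1'(y)\,dy.
\end{equation}
Then $T=\exp(\frac i2(L_0+L_1)\sigma_1)$. The scaling argument at the end of the proof of Theorem \ref{th2} gives $v=|L_0+L_1|/\pi$, which recovers the formula of \cite{Y1}.

Suppose instead that $p_0,q_1\ge0$ and $L(\kappa)=\infty$. By Lemma \ref{comparison}, $\log\E$ dominates the corresponding function for the data $\min(p_0,N)$, $\min(q_1,N)$. Letting $N\to\infty$ shows that $d(\E,1)/\tau\to\infty$, as claimed in Remark \ref{hypremark}.

\subsection{Linearly polarized waves at an angle}
Let
\[
\E_j=\frac{1+e^{i\vartheta_j}\tanh(s_j/2)}{1-e^{i\vartheta_j}\tanh(s_j/2)},\qquad j=0,1,
\]
where the $\vartheta_j$ are real constants and the $s_j$ are real functions with $s_j(0)=0$. Then $p_0=s_0'e^{i\vartheta_0+i\theta}$ with $\theta=\int_0^x\im p_0$. The substitution $\Phi_0\mapsto e^{i\theta\sigma_3/2}\Phi_0$ turns the coefficient in \eqref{odes} into a multiple of a constant matrix, and the same holds for $\Phi_1$. Up to diagonal unitary factors on both sides,
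\[
T=e^{iL_0S_0/2}e^{iL_1S_1/2},\qquad S_j=\begin{pmatrix}0&e^{-i\vartheta_j}\\e^{i\vartheta_j}&0\end{pmatrix},
\]
with $L_j$ as in \eqref{L0L1}. Theorem \ref{th2}$(b)$ becomes the spherical law of cosines:
\begin{equation}\label{cosines}
\cos\pi v=\cos L_0\cos L_1-\sin L_0\sin L_1\cos(\vartheta_0-\vartheta_1).
\end{equation}

The incoming waves of Szekeres \cite{S} have $s_j(t)=2a_j\operatorname{artanh}\sqrt t$ with $a_j\in[1,\sqrt2)$. For these, $L_j=\pi a_j$ at every $\kappa$. By \eqref{cosines},
\[
\cos\pi v\ge\cos\pi(a_0+a_1-2)>-1.
\]
Hence any two such waves, at any relative polarization, produce a curvature singularity along the whole open diagonal. For $a_0=a_1=1$ and $\vartheta_0=\vartheta_1$ we have $v=2$, and \eqref{kasner} gives the exponents $(\frac37,\frac67,-\frac27)$ of the Khan--Penrose solution.

\end{document}
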